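\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\textbf{Algebraic Bethe ansatz for trigonometric Gaudin models of arbitrary rank with block-triangular boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Bethe vectors of the open trigonometric Gaudin model for every simple Lie algebra and every triangular solution of the classical reflection equation. An auxiliary site is placed at each Bethe root, and the Gaudin Hamiltonians of these sites serve as creation operators. This gives the off-shell action of the generating function for any number of roots, the eigenvalues, the Bethe equations, a determinant formula for the norms, and integral solutions of the Knizhnik--Zamolodchikov equations. For a block-triangular boundary the construction lifts eigenvectors from a model of lower rank. In this way we also obtain Bethe vectors and Bethe equations for the $s\ell(n)$ model with general non-triangular boundary, in arbitrary finite-dimensional representations.
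\end{abstract}

\section{Introduction}

Gaudin's commuting spin Hamiltonians \cite{Gaudin76} were placed in the framework of classical r-matrices by Sklyanin \cite{Sklyanin89}. In the absence of a boundary, Bethe vectors are available for every simple Lie algebra \cite{BF,FFR,ReshV}. They enter the integral solutions of the Knizhnik--Zamolodchikov (KZ) equations \cite{SV}, and their norms are Jacobians of the Bethe equations \cite{ReshV,MV}.

Open models are built from solutions of the reflection equation \cite{Sklyanin88}, or from the associated non-unitary r-matrices \cite{Skrypnyk06}. Hikami solved the trigonometric $s\ell(2)$ model with diagonal boundary \cite{Hikami95}. Manojlovi\'c and Salom found the Bethe vectors and the off-shell action for a triangular boundary \cite{MS}, and later added an inductive proof, norms and KZ solutions \cite{SM}. Cramp\'e treated the general $s\ell(2)$ boundary, with arbitrary spins, by the modified algebraic Bethe ansatz \cite{Crampe}.

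Less is known in higher rank. Skrypnyk's nested Bethe ansatz for $g\ell(n)$ \cite{Skrypnyk15,Skrypnyk16} requires a Cartan-invariant r-matrix, as is the case for a diagonal boundary. Yang, Zhang and Sasaki \cite{YZS} used the vertex-face correspondence to diagonalize a different family of open Gaudin operators in the vector representation (see \cite{Crampe} for the distinction). For the $SU(3)$ spin chain in the vector representation with generic boundaries, eigenvalues and nested eigenstates were obtained in \cite{Li16,Sun17}. To our knowledge, no Bethe ansatz has been given for non-diagonal boundaries with arbitrary rank and arbitrary representations.

Here we give one for any simple Lie algebra and any reflection matrix with values in a parabolic subgroup containing the Cartan subgroup. If the reflection matrix is triangular, the eigenvalues and the Bethe equations are explicit, and for $s\ell(2)$ they are those of \cite{MS}. In general, eigenvectors are lifted from a model for the Levi subalgebra. All the untwisted $s\ell(n)$ reflection matrices, classified by Regelskis and Vlaar \cite{RV}, are covered, with Levi subalgebras whose simple factors have rank one.

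The method is to enlarge the chain. At each Bethe root we place a module that contains the trivial module as a submodule, and we apply the Hamiltonians of the new sites to a reference vector. The Bethe equations force the result into the original space of states. The idea of attaching a negative simple root to each Bethe root, as if it were a site, comes from the Wakimoto module construction of Feigin, Frenkel and Reshetikhin \cite{FFR}. Our argument uses no free fields and no exchange relations between creation operators, which is why it tolerates a non-diagonal boundary.

In Section 2 we define the model. The Bethe vectors and the off-shell action are derived in Section 3. Section 4 is devoted to the norms and the KZ equations, and Section 5 to the general $s\ell(n)$ boundary. Section 6 contains our conclusions. Appendix A proves the commutativity statements, and Appendix B treats the blocks of rank one.

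\section{Trigonometric Gaudin model with boundary}

Let $\g$ be a complex simple Lie algebra with an invariant form $(\,,)$ and an orthonormal basis $x_a$. We identify a Cartan subalgebra $\mathfrak h$ with its dual and normalize the root vectors by $(e_\alpha,e_{-\alpha})=1$. Put $\epsilon_\alpha=1$ for positive roots and $\epsilon_\alpha=-1$ for negative roots. Regarded as an operator on $\g$, the standard trigonometric r-matrix is
\begin{equation}
r(\lambda)=\coth\lambda+J,\qquad J\mathfrak h=0,\qquad Je_\alpha=\epsilon_\alpha e_\alpha .
\end{equation}
It satisfies the classical Yang--Baxter equation
\begin{equation}\label{cybe}
[r(\lambda-z)x,r(\mu-z)y]=r(\lambda-z)[x,r(\mu-\lambda)y]+r(\mu-z)[r(\lambda-\mu)x,y].
\end{equation}

A reflection matrix is a meromorphic function $K(\lambda)$, with values in the inner automorphisms of $\g$, which satisfies the classical reflection equation
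\begin{equation}\label{cre}
K(z)\,r^K(\lambda,-z)=r^K(\lambda,z),\qquad r^K(\lambda,z)=r(\lambda-z)-r(-\lambda-z)K(\lambda)^{-1}.
\end{equation}
The residue at $z=-\lambda$ gives $K(-\lambda)=K(\lambda)^{-1}$.

Non-diagonal solutions exist for every $\g$. For example, let $X$ be the adjoint action of the highest root vector. Then $K(\lambda)=\exp(c\sinh(2\lambda)X)$ solves \eqref{cre} for any $c$. This follows by expanding in $X$ and using $X^3=0$, $XJX=0$ and
\[
\coth(\lambda-z)(\sinh2\lambda-\sinh2z)=\coth(\lambda+z)(\sinh2\lambda+\sinh2z).
\]

Take the alternating sum of \eqref{cybe} over the substitutions $(\lambda,x)\to(-\lambda,K(\lambda)^{-1}x)$ and $(\mu,y)\to(-\mu,K(\mu)^{-1}y)$. By \eqref{cre} the result is
\begin{equation}\label{gybe}
[r^K(\lambda,z)x,r^K(\mu,z)y]=r^K(\lambda,z)[x,r^K(\mu,\lambda)y]+r^K(\mu,z)[r^K(\lambda,\mu)x,y].
\end{equation}
We write $r^K_0(\lambda)$ for the value of $r^K(\lambda,z)-(\lambda-z)^{-1}$ at $z=\lambda$.

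The space of states is a tensor product $\cH=V_1\otimes\dots\otimes V_N$ of $\g$-modules placed at points $z_1,\dots,z_N$. Throughout, the positions of all sites, including those added later, are such that $K$ is regular at $\pm z_m$, $\sinh(z_m+z_n)\neq0$ for all $m,n$, and $\sinh(z_m-z_n)\ne0$ for $m\neq n$. The entries of the Lax matrix and the generating function are
\begin{equation}
\cL_x(\lambda)=\sum_{m=1}^N\big(r^K(\lambda,z_m)x\big)^{(m)},\qquad \tau(\lambda)=\sum_a\cL_{x_a}(\lambda)^2 ,
\end{equation}
where the superscript indicates the site. For $\g=s\ell(2)$ with the trace form, this is the model of \cite{MS} up to a diagonal gauge transformation. Equation \eqref{gybe} gives the linear bracket and its limit at coinciding points,
\begin{align}
[\cL_x(\lambda),\cL_y(\mu)]&=\cL_{[x,r^K(\mu,\lambda)y]}(\lambda)+\cL_{[r^K(\lambda,\mu)x,y]}(\mu),\label{br}\\
[\cL_x(\lambda),\cL_y(\lambda)]&=-\cL'_{[x,y]}(\lambda)+\cL_{[x,r_0^K(\lambda)y]+[r_0^K(\lambda)x,y]}(\lambda).\label{br0}
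\end{align}

The Gaudin Hamiltonians are
\begin{equation}\label{ham}
H_m=\frac12\Res_{\lambda=z_m}\tau(\lambda)=\sum_{n\ne m}\sum_a x_a^{(m)}\big(r^K(z_m,z_n)x_a\big)^{(n)}+\frac12\sum_a\{x_a,r_0^K(z_m)x_a\}^{(m)},
\end{equation}
where braces denote the anticommutator. We need two of their properties. First, $[\tau(\lambda),\tau(\mu)]=0$ in $U(\g)^{\otimes N}$ for every $N$, so the $H_m$ commute with each other and with $\tau(\lambda)$. Commutativity for non-unitary r-matrices goes back to \cite{Skrypnyk06}, and a proof is given in Appendix A. Second, by \eqref{ham}, $H_m$ annihilates every vector whose $m$-th factor is $\g$-invariant.

\section{Auxiliary sites and algebraic Bethe ansatz}

Fix a $\mathbb Z$-grading $\g=\bigoplus_k\g_k$ by the eigenvalues of an element of $\mathfrak h$. It need not be related to the signs $\epsilon_\alpha$. Write $\g_0=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z\subset\mathfrak h$ is the center and $\mathfrak s=[\g_0,\g_0]$. Let $\Delta_>$ be the set of roots of positive degree, and let $\rho\in\mathfrak z$ be half their sum.

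We assume that $K$ is \emph{block-triangular}, that is, it takes values in the parabolic subgroup with Lie algebra $\g_{\ge0}$. We call $K$ \emph{triangular} if $\g_0=\mathfrak h$, and in that case we grade by the height of roots for the Borel subalgebra $\g_{\geq 0}$. The part $D(\lambda)$ of $K(\lambda)$ of degree zero fixes $\mathfrak z$ pointwise. It is again a reflection matrix, because $r$ has degree zero.

Each $V_m$ is taken to be graded by non-positive integers, with finite-dimensional components, and $\mathfrak z$ is assumed to act on its top component by a weight $\Lambda_m\in\mathfrak z$. This includes all finite-dimensional irreducible modules and, for triangular $K$, all highest weight modules.

The operator $\tau(\lambda)$ does not lower the degree. Hence it preserves the top component $\cH_0$ of $\cH$, where $K$ may be replaced by $D$. We call this restriction the \emph{reduced generating function} $\tau^0(\lambda)$. To calculate it, note that $\cL_x(\lambda)$ with $x\in\mathfrak z$ acts on $\cH_0$ as the scalar $(x,\varpi(\lambda))$, where
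\begin{equation}
\varpi(\lambda)=\sum_m\Lambda_m\,\omega(\lambda,z_m),\qquad \omega(\lambda,z)=\coth(\lambda-z)+\coth(\lambda+z).
\end{equation}
For $\alpha\in\Delta_>$ the operator $\cL_{e_\alpha}$ kills $\cH_0$, so $\{\cL_{e_\alpha},\cL_{e_{-\alpha}}\}$ acts as the commutator \eqref{br0}. Therefore
\begin{equation}\label{red}
\tau^0(\lambda)=\chi^c(\lambda)+\sum_{x_a\in\mathfrak s}\cL_{x_a}(\lambda)^2+\cL_{\bar s(\lambda)}(\lambda),\qquad
\chi^c=(\varpi,\varpi)-2(\rho,\varpi')+(s,\varpi).
\end{equation}
Here the sum runs over an orthonormal basis of $\mathfrak s$, and $\bar s$ is the $\mathfrak s$-component of
\begin{equation}\label{s}
s(\lambda)=\sum_{\alpha\in\Delta_>}\big([e_\alpha,\Gamma e_{-\alpha}]+[\Gamma e_\alpha,e_{-\alpha}]\big),\qquad \Gamma=(\coth2\lambda-J)D(\lambda)^{-1}.
\end{equation}
With $k_\alpha(\lambda)=(e_{-\alpha},D(\lambda)e_\alpha)$, the central component of $s$ is given by
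\begin{equation}\label{sz}
(s(\lambda),x)=\sum_{\alpha\in\Delta_>}(\alpha,x)\big((\coth2\lambda+\epsilon_\alpha)k_\alpha(\lambda)+(\coth2\lambda-\epsilon_\alpha)k_\alpha(-\lambda)\big),\qquad x\in\mathfrak z .
\end{equation}
In particular, for triangular $K$ the product $\Omega$ of the highest weight vectors is an eigenvector of $\tau(\lambda)$ with eigenvalue $\chi^c(\lambda)$.

We now introduce the auxiliary module. Let $Y$ be the graded dual of $U(\g)\otimes_{U(\g_{\le0})}\mathbb C$, where $\mathbb C$ is the trivial module. Its component of degree zero is spanned by a $\g$-invariant vector $y_0$, namely the projection of the induced module onto $\mathbb C$. Its component of degree $-1$ is the $\g_0$-module $\g_1^*$, which we identify with $\g_{-1}$ so that
\begin{equation}\label{Y}
e\cdot x=(e,x)\,y_0,\qquad e\in\g_1,\quad x\in Y_{-1}=\g_{-1}.
\end{equation}
The top component of the quotient $\bar Y=Y/\mathbb Cy_0$ is thus $\g_{-1}$.

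Place $M$ copies of $Y$ at the points $z_{N+i}=\mu_i$. Let $\hat\tau(\lambda)$ be the generating function of the enlarged chain $\cE=\cH\otimes Y^{\otimes M}$, and let $\hat H_i$ be the Hamiltonian of the site $\mu_i$. Denote by $\cE_i\subset\cE$ the subspace with $y_0$ in the $i$-th auxiliary factor. These subspaces are invariant under all the operators of the enlarged chain, and
\begin{equation}\label{facts}
\hat H_i\,\cE_i=0,\qquad \bigcap_i\cE_i=\cH,\qquad \hat\tau(\lambda)|_{\cH}=\tau(\lambda),\qquad \cE\Big/\sum_i\cE_i=\cH\otimes\bar Y^{\otimes M}.
\end{equation}

The top component of the last space is $\cU=\cH_0\otimes\g_{-1}^{\otimes M}$. It is the sum of the subspaces $\cU_\gamma$ on which $\mathfrak z$ acts in the $i$-th auxiliary factor by a weight $-\gamma_i\neq0$. On $\cU_\gamma$ the reduced generating function $\hat\tau^0$ is given by \eqref{red} for $N+M$ sites, with
\begin{equation}\label{varpi}
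\varpi(\lambda)=\sum_{m=1}^N\Lambda_m\,\omega(\lambda,z_m)-\sum_{i=1}^M\gamma_i\,\omega(\lambda,\mu_i).
\end{equation}
The reference vector is any $\psi\in\cU_\gamma$ such that
\begin{equation}\label{psi}
\hat\tau^0(\lambda)\psi=\chi(\lambda)\psi\quad\text{for all }\lambda,\qquad\text{and we put}\quad \beta_i=\tfrac12\Res_{\lambda=\mu_i}\chi(\lambda).
\end{equation}
If $\psi$ is regarded as a vector of $\cE$, this means that
\begin{equation}\label{mod}
(\hat\tau(\lambda)-\chi(\lambda))\psi\in\sum_j\cE_j,\qquad (\hat H_i-\beta_i)\psi\in\sum_j\cE_j .
\end{equation}

Consider first $M=1$. Applying $\hat H_1$ to the first relation in \eqref{mod} shows that $\hat\tau\hat H_1\psi=\chi\hat H_1\psi$. The second relation shows that $\hat H_1\psi=\varphi_1+\beta_1\psi$ with $\varphi_1\in\cH$. Hence $\tau\varphi_1=\chi\varphi_1$ when $\beta_1=0$. By \eqref{ham} and \eqref{Y}, a term $v\otimes x$ of $\psi$ contributes $(\cL_x(\mu_1)+c_x(\mu_1))v$ to $\varphi_1$, where the scalar $c_x$ comes from the one-site term of \eqref{ham}. This is a lowering operator with a scalar shift, as in \cite{MS}.

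For arbitrary $M$, let $\pi_i$ be the projection of $\cE$ onto $\cE_i$ which discards the negative degrees of the $i$-th auxiliary factor, and let $\pi=\pi_1\cdots\pi_M$. We define the Bethe vector by
\begin{equation}\label{bv}
\varphi_M=\pi\,\hat H_1\hat H_2\cdots\hat H_M\,\psi\in\cH .
\end{equation}
Since the $\hat H_i$ commute, it does not depend on the numbering of the auxiliary sites. No division by a function of the weights occurs in \eqref{bv}.

Put $\Psi=\hat H_1\cdots\hat H_M\psi$ and $\Psi_i=\prod_{j\ne i}\hat H_j\,\psi$. The product of all the $\hat H_j$ kills $\sum_j\cE_j$. The product with $\hat H_i$ omitted maps this sum into $\cE_i$. Applying these two products to the two relations \eqref{mod}, respectively, we obtain
\begin{equation}\label{key}
\hat\tau(\lambda)\Psi=\chi(\lambda)\Psi,\qquad (1-\pi_i)\Psi=\beta_i\,(1-\pi_i)\Psi_i .
\end{equation}
Since $1-\pi=\sum_i\pi_1\cdots\pi_{i-1}(1-\pi_i)$, it follows that
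\[
\varphi_M=\Psi-\sum_i\beta_i\,\pi_1\cdots\pi_{i-1}(1-\pi_i)\Psi_i .
\]
We apply $\pi\hat\tau(\lambda)$ to both sides and use \eqref{facts} and \eqref{key}. This proves our main result.

\medskip
\emph{For every simple Lie algebra, every block-triangular reflection matrix and every $M$, the off-shell action of the generating function on the Bethe vector \eqref{bv} is}
\begin{equation}\label{off}
\tau(\lambda)\varphi_M=\chi(\lambda)\varphi_M+\sum_{i=1}^M\beta_i\,\varphi_M^{(i)}(\lambda),\qquad
\varphi_M^{(i)}(\lambda)=-\pi\hat\tau(\lambda)\pi_1\cdots\pi_{i-1}(1-\pi_i)\Psi_i .
\end{equation}
\emph{In particular, the Bethe equations $\beta_1=\dots=\beta_M=0$ imply $\tau(\lambda)\varphi_M=\chi(\lambda)\varphi_M$.}
\medskip

If $K$ is triangular, then $\mathfrak s=0$ and \eqref{psi} holds automatically. The $\gamma_i$ are simple roots of $\Delta_>$, with repetitions allowed, and
\[
\psi=\Omega\otimes e_{-\gamma_1}\otimes\dots\otimes e_{-\gamma_M}.
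\]
The eigenvalue is $\chi=\chi^c$, given explicitly by \eqref{red}, \eqref{sz} and \eqref{varpi}. Taking residues, we find the Bethe equations
\begin{equation}\label{be}
-\beta_i=\sum_{m=1}^N(\gamma_i,\Lambda_m)\,\omega(\mu_i,z_m)-\sum_{j\ne i}(\gamma_i,\gamma_j)\,\omega(\mu_i,\mu_j)+\tfrac12(\gamma_i,s(\mu_i))-(\gamma_i,\gamma_i)\coth2\mu_i=0 .
\end{equation}
They depend only on the diagonal part of $K$, while the vectors \eqref{bv} depend on all of it.

For the $s\ell(2)$ model of \cite{MS} one has $k_\alpha(\lambda)=e^{-2\lambda}\sinh(\xi+\lambda)/\sinh(\xi-\lambda)$. The last two terms of \eqref{be} then add up to $\sinh2\mu_i/\big(\sinh(\xi+\mu_i)\sinh(\xi-\mu_i)\big)$. After division by $\sinh 2\mu_i$, we recover the Bethe equations of that paper.

\section{Norms and Knizhnik--Zamolodchikov equations}

We next determine when \eqref{bv} is certainly non-zero. Suppose that $\psi$ belongs to a family of solutions of \eqref{psi} which is holomorphic in $\mu$ near a solution $\mu^0$ of the Bethe equations. Let $\psi^*\in\cU_\gamma^*$ be a left eigenvector of $\hat\tau^0$ at $\mu^0$ with the same eigenvalue. If this joint eigenvalue is algebraically simple on $\cU_\gamma$, such a family exists and we may take $\langle\psi^*,\psi\rangle=1$. This is always the case for triangular $K$ and highest weight modules.

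The dual Bethe vector $\varphi_M^*\in(\cH_{-M})^*$ is defined by \eqref{bv} for the reflection matrix $D$, the graded duals of the $V_m$, the opposite grading and the reference vector $\psi^*$. This is legitimate because reversing the grading changes the signs of $\rho$ and $s$, so the reduced generating function of the dual chain is the transpose of $\hat\tau^0$. We shall prove that, \emph{at a solution of the Bethe equations,}
\begin{equation}\label{norm}
\langle\varphi_M^*,\varphi_M\rangle=\langle\psi^*,\psi\rangle\,\det\Big(-\frac{\partial\beta_i}{\partial\mu_j}\Big)_{i,j=1}^M .
\end{equation}
The component of $\varphi_M$ of degree $-M$ is the Bethe vector for $D$, so we may assume $K=D$. Following Korepin's idea \cite{Korepin}, we make the derivatives of the vacuum eigenvalue into free variables.

To do so, add physical sites $z'_p$ carrying the modules induced from characters $\Lambda_p'\in\mathfrak z$ of $\g_{\geq0}$. On the top component this adds the scalar $(x,\zeta(\lambda))$ to $\cL_x(\lambda)$ for $x\in\g_0$, where $\zeta(\lambda)=\sum_p\Lambda'_p\,\omega(\lambda,z'_p)$. By \eqref{red}, $\psi$ and $\psi^*$ remain eigenvectors. The eigenvalue $\chi$ changes by $2(\zeta,\varpi)$ plus a term independent of $\mu$, and $\beta_i$ changes by $-(\gamma_i,\zeta(\mu_i))$.

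The functions $z\mapsto\partial_\lambda^k\omega(\mu_i^0,z)$ are linearly independent, as their poles show. Hence finitely many derivatives of $\zeta$ at the $\mu_i^0$, together with its value at one more generic point $\lambda_0$, can be prescribed at will. We impose $\zeta(\mu_i^0)=0$, so that the Bethe equations still hold, and put $X_i=(\gamma_i,\zeta'(\mu_i^0))$. The determinant in \eqref{norm} becomes
\[
\Delta=\det\big(-\partial\beta_i/\partial\mu_j+\delta_{ij}X_i\big).
\]
Denote the left-hand side of \eqref{norm} for this chain by $\mathcal N$.

We first bound the degree of $\mathcal N$. By \eqref{ham} and \eqref{bv}, $\mathcal N$ is a linear combination of matrix elements, between top vectors, of products of at most $2M$ operators $\cL_x(\mu_i^0)$. The coefficients do not depend on the new sites. Assign the weight $k+1$ to the $k$-th derivatives of $\cL_x$ and of $\zeta$. By \eqref{br}, a commutator at one point does not increase the weight, and a commutator at two different points lowers it. Move the operators of positive degree to the right and those of negative degree to the left, where they give zero. Only operators with $x\in\g_0$ survive. Thus $\mathcal N$ is a polynomial of weight at most $2M$ in the derivatives $\zeta^{(k)}(\mu_i^0)$, $k\ge1$.

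The weight $2M$ can only come from the longest products. For terms $v\otimes f_1\otimes\dots\otimes f_M$ of $\psi$ and $v^*\otimes e_1\otimes\dots\otimes e_M$ of $\psi^*$, these are
\[
(-1)^M\big\langle v^*,\cL_{e_M}(\mu^0_M)\cdots\cL_{e_1}(\mu^0_1)\,\cL_{f_1}(\mu^0_1)\cdots\cL_{f_M}(\mu^0_M)\,v\big\rangle .
\]
By \eqref{br0}, up to lower weight this equals
\[
\langle v^*,v\rangle\prod_i(\zeta'(\mu_i^0),[e_i,f_i])=\langle v^*,v\rangle\prod_i(e_i,f_i)X_i .
\]
The part of $\mathcal N$ of weight $2M$ is therefore $\langle\psi^*,\psi\rangle X_1\cdots X_M$.

Next we show that $\mathcal N=0$ whenever $\Delta=0$. In this paragraph $\chi$ and $\beta_i$ include the new sites. If $\Delta=0$, some non-zero derivative $\partial_c=\sum_jc_j\,\partial/\partial\mu_j$ annihilates all $\beta_i$ at $\mu^0$. Pair \eqref{off} with the fixed left eigenvector $\varphi_M^*$ and apply $\partial_c$ at $\mu^0$. This gives $\mathcal N\,\partial_c\chi(\lambda)=0$. By \eqref{varpi}, $\partial_c\varpi(\lambda_0)\ne0$. We can therefore make $\partial_c\chi(\lambda_0)$ non-zero by adjusting $\zeta(\lambda_0)$, without changing $\mathcal N$ or the Jacobian matrix. Hence $\mathcal N=0$.

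The polynomial $\Delta$ has degree one in each $X_i$, so it has no repeated factor, and it must divide $\mathcal N$. Its part of highest weight is $X_1\cdots X_M$. Thus $\mathcal N=\langle\psi^*,\psi\rangle\Delta$, and $\zeta=0$ gives \eqref{norm}. In particular, \emph{for a triangular boundary every non-degenerate solution of \eqref{be} gives a non-zero eigenvector.}

We turn to the KZ equations. Define $c_\g$ and $\sigma(\lambda)\in\g$ by
\begin{equation}\label{sigma}
\tr(\ad x\,\ad y)=c_\g\,(x,y),\qquad \tr\big(\ad x\; r_0^K(\lambda)\big)=c_\g\,(x,\sigma(\lambda)).
\end{equation}
As shown in Appendix A, for any number of sites and any $\kappa\ne0$ the operators
\begin{equation}\label{kz}
\nabla_m=\kappa\Big(\frac{\partial}{\partial z_m}+\sigma(z_m)^{(m)}\Big)-H_m
\end{equation}
commute. Let $\hat\nabla_p$, $1\le p\le N+M$, be these operators for the enlarged chain. They preserve each $\cE_i$, and $\hat\nabla_{N+i}$ acts on $\cE_i$ as $\kappa\,\partial/\partial\mu_i$. Since $\sigma$ takes values in $\g_{\ge0}$, they also induce a flat connection on $\cU$.

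Let $\Phi(z,\mu)\in\cU$ be a horizontal section of the induced connection. For triangular $K$, with $\Lambda_{N+i}=-\gamma_i$, formula \eqref{red} shows that one can take
\begin{equation}
\begin{split}
\Phi={}&\prod_{p<q}\big(\sinh(z_p-z_q)\sinh(z_p+z_q)\big)^{(\Lambda_p,\Lambda_q)/\kappa}\\
&\times\prod_p\exp\Big(\int^{z_p}\Big(\Lambda_p,\frac{2\Lambda_p\coth2\lambda+s(\lambda)}{2\kappa}-\sigma(\lambda)\Big)d\lambda\Big)\,\psi .
\end{split}
\end{equation}
Let $C$ be a compact $M$-cycle in the space of allowed $\mu$, locally independent of $z_1,\dots,z_N$, on which $\Phi$ is single-valued. \emph{Then the integral}
\begin{equation}\label{int}
I(z)=\int_C\Theta\;d\mu_1\cdots d\mu_M,\qquad \Theta=\hat\nabla_{N+1}\cdots\hat\nabla_{N+M}\,\Phi,
\end{equation}
\emph{takes values in $\cH$ and satisfies $\nabla_mI=0$ for $m=1,\dots,N$.}

Indeed, $\hat\nabla_p\Phi\in\sum_j\cE_j$ for all $p$. As in \eqref{key}, it follows that $\hat\nabla_m\Theta$ is a sum of derivatives with respect to the $\mu_j$. Likewise, $(1-\pi_i)\Theta$ is a sum of derivatives with respect to the $\mu_j$ with $j\ne i$, and so $I\in\cH$. By \eqref{ham}, $\hat\nabla_m-\nabla_m$ is a sum of $M$ operators, the $i$-th of which kills $\cE_i$ and depends only on $z_m$ and $\mu_i$. Hence $(\hat\nabla_m-\nabla_m)\Theta$ is also a sum of derivatives, and $\nabla_mI=0$.

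\section{The $s\ell(n)$ model with general boundary}

Let $\g=s\ell(n)$ with the trace form and $JE_{pq}=\mathrm{sgn}(q-p)E_{pq}$, and let $K$ be conjugation by a matrix $\sK$. Regelskis and Vlaar proved that, for $n\ge3$, every invertible solution of the untwisted quantum reflection equation is equivalent, under the symmetries of that equation, to a member of one of two families \cite{RV}. The members are independent of the deformation parameter, so they solve \eqref{cre}, with the spectral variable of \cite{RV} equal to $e^{-2\lambda}$. The matrices of one family become triangular after a permutation of the basis. They are covered by \eqref{bv} and \eqref{be}.

The other family is described by integers $\ell\ge0$ and $k\ge1$ with $\ell+2k\le n$. The indices are divided into \emph{blocks} of three kinds: the outer indices $q\le\ell$, the pairs $B=\{\ell+j,\,n+1-j\}$ with $1\le j\le k$, and the remaining inner indices. Each outer or inner index forms a block by itself. Write $u=\cosh2\lambda$ and $S=\sinh2\lambda$. The matrix $\sK$ is block-diagonal, with
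\begin{equation}\label{Kn}
\begin{aligned}
\sK_B&=\xi-au+S\,\mathsf h,\qquad \mathsf h=\begin{pmatrix}a&b\\ b&-a\end{pmatrix},\\
\sK_{qq}&=\theta(\lambda)=\xi-au+S&&\text{for inner }q,\\
\sK_{qq}&=e^{-2\lambda}(\xi u-a+\nu S)&&\text{for outer }q,
\end{aligned}
\end{equation}
where $a^2+b^2=1$, $b\neq0$ and $\nu^2=\xi^2+b^2$. One has $\sK(\lambda)\sK(-\lambda)=P(u)$, with $P(u)=(\xi-au)^2-u^2+1$. Our normalization omits one value of one parameter of \cite{RV}, for which $\mathsf h$ would be nilpotent. Sections 3 and 4 apply to that case too, but we do not make $\psi$ explicit there.

Choose any ordering of the blocks, and let the degree of $E_{pq}$ be the position of the block of $q$ minus the position of the block of $p$. Then $K=D$, and $\mathfrak s$ is a sum of copies of $s\ell(2)$, one for each pair. The module $\g_{-1}$ has one irreducible summand for each two consecutive blocks.

Let the $V_m$ be finite-dimensional and irreducible. Then $\cU_\gamma=\bigotimes_B\cU_B$, where $\cU_B$ is a tensor product of irreducible $s\ell(2)$-modules of spins $j_p$, $1\le p\le N+M$. At a physical site $j_p$ is the spin of the top component. At an auxiliary site it is $\frac12$ if $B$ is one of the two blocks determined by $\gamma_i$, and $0$ otherwise. It remains to calculate the contribution of a pair $B$ to \eqref{red}.

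Complete $\mathsf h$ to a standard triple $(\mathsf e,\mathsf h,\mathsf f)$ such that $\mathrm{diag}(1,-1)=a\mathsf h+b(\mathsf e+\mathsf f)$. Then $J\mathsf e=a\mathsf e-\frac b2\mathsf h$ and $J\mathsf f=-a\mathsf f+\frac b2\mathsf h$. With $w_p=\cosh2z_p$ and $W=\sum_p\mathsf h^{(p)}$, put
\[
h(u)=\sum_p\frac{\mathsf h^{(p)}}{u-w_p},\qquad e(u)=\sum_p\frac{\theta(z_p)\,\mathsf e^{(p)}}{u-w_p},\qquad f(u)=\sum_p\frac{\theta(-z_p)\,\mathsf f^{(p)}}{u-w_p}.
\]
Using $\coth(\lambda\mp z_p)=(S\pm\sinh2z_p)/(u-w_p)$, we find
\begin{equation}\label{Lblock}
\cL_{\mathsf h}=2Sh,\qquad \cL_{\mathsf e}=\frac{2S}{\theta(\lambda)}\Big(e-\frac b2W\Big),\qquad \cL_{\mathsf f}=\frac{2S}{\theta(-\lambda)}\Big(f-\frac b2W\Big).
\end{equation}

For $q\notin B$, let $\varepsilon_q=1$ if $B$ precedes the block of $q$, and $\varepsilon_q=-1$ otherwise. Let $\Sigma_q=\mathrm{diag}(\mathrm{sgn}(q-p))_{p\in B}$. By \eqref{s}, the component $\bar s_B$ of $\bar s$ is the traceless part of
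\[
\frac1P\sum_{q\notin B}\varepsilon_q\Big(\sK_{qq}(-\lambda)\,\sK_B(\lambda)(\coth2\lambda+\Sigma_q)+\sK_{qq}(\lambda)(\coth2\lambda-\Sigma_q)\,\sK_B(-\lambda)\Big).
\]
The traceless contributions of the two indices of any other pair cancel. The outer and inner indices give
\begin{equation}\label{sB}
\bar s_B=\frac{2S}{P}\Big(\big(\eta+\tfrac\delta2P'\big)\mathsf h-\delta b\big(\theta(\lambda)\mathsf e+\theta(-\lambda)\mathsf f\big)\Big),\qquad
\eta=-\nu\sum_{q\ \rm outer}\varepsilon_q,\quad \delta=\sum_{q\ \rm inner}\varepsilon_q .
\end{equation}
Substitution of \eqref{Lblock} and \eqref{sB} into \eqref{red} yields $\hat\tau^0=\chi^c+(4S^2/P)\sum_BT_B(u)$, where
\begin{equation}\label{T}
\begin{split}
T_B&=T_0-b\,e\,(W+\delta+1)-b\,f\,(W+\delta-1),\\
T_0&=\tfrac12Ph^2+ef+fe+\big(\eta+\tfrac\delta2P'\big)h+b^2W\big(\tfrac12W+\delta\big).
\end{split}
\end{equation}
For $\eta=\delta=0$ this is the model of \cite{Crampe}. The unpaired indices add boundary fields to it.

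Eigenvectors of \eqref{T} are constructed in Appendix B. Let $L=\sum_p2j_p$, $\varrho(u)=\sum_p2j_p/(u-w_p)$ and
\begin{equation}\label{D}
\mathcal D=\tfrac12P\,(\varrho-2\partial_u)^2+\big(\eta+(\tfrac\delta2-1)P'\big)(\varrho-2\partial_u)-\tfrac12b^2(\delta-1)^2 .
\end{equation}
For a monic polynomial $Q_B$ of degree $L$, non-zero at the points $w_p$ with $j_p\neq0$, define $t_B(u)$ by
\begin{equation}\label{TQ}
t_B\,Q_B=\mathcal D\,Q_B+\tfrac12b^2(L+1-\delta)^2\prod_p(u-w_p)^{2j_p}.
\end{equation}
If the right-hand side vanishes at the zeros of $Q_B$, with their multiplicities, then $t_B$ is an eigenvalue of $T_B$, with the non-zero eigenvector $\psi_B$ given in \eqref{psiB}.

There is one exception. If $L+\delta$ is odd and $|\delta|<L$, then $\cU_B$ splits into two invariant subspaces. For these one replaces $(\eta,\delta)$ by $(\pm\eta,\pm\delta)$ in \eqref{D}, takes $\deg Q_B=(L\pm\delta-1)/2$, and omits the last term of \eqref{TQ}.

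We have arrived at the following result. \emph{For the boundary \eqref{Kn}, the vector \eqref{bv} with $\psi=\bigotimes_B\psi_B$ satisfies $\tau(\lambda)\varphi_M=\chi(\lambda)\varphi_M$, where}
\begin{equation}\label{chin}
\chi(\lambda)=\chi^c(\lambda)+\frac{4\sinh^22\lambda}{P(u)}\sum_Bt_B(u),
\end{equation}
\emph{provided that each $t_B$ is regular at the zeros of $Q_B$ and that $\chi$ has zero residue at every $\mu_i$.} These conditions are the Bethe equations of the model. The norm is given by \eqref{norm}, under the hypothesis stated there.

As an illustration, take $n=3$, $\ell=0$, $\nu\ne0$ and $V_m=\mathbb C^3$, with the block $\{2\}$ placed before $\{1,3\}$. Then $\eta=0$ and $\delta=-1$. For $M=1$ and $v=\cosh2\mu_1$, the operator $T_B$ is a $2\times2$ matrix, and
\[
t_B=\frac{3P(v)}{2(u-v)^2}+\frac{\frac12P'(v)\pm\nu}{u-v},\qquad
\chi^c=6S^2\Big(F^2-2F'-\frac{P'}PF\Big),\qquad F=\frac23\sum_m\frac{1}{u-w_m}-\frac1{u-v}.
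\]
With $u_\pm=(-a\xi\pm\nu)/b^2$ the zeros of $P$, the Bethe equation is
\[
\sum_{m=1}^N\frac2{v-w_m}=\frac1{v-u_\mp}.
\]
For generic $w_m$ it has $N$ simple solutions for each sign. The corresponding $2N$ vectors are non-zero by \eqref{norm}. Their eigenvalues are distinct, so they form a basis of $\cH_{-1}$.

\section{Conclusions}

Formula \eqref{bv} gives Bethe vectors of the open trigonometric Gaudin model for every simple Lie algebra and every block-triangular reflection matrix. We proved the off-shell action \eqref{off} and the norm formula \eqref{norm} for any number of Bethe roots, and obtained the integral solutions \eqref{int} of the KZ equations. The Bethe equations are \eqref{be} for all triangular boundaries. For the non-triangular $s\ell(n)$ boundaries \eqref{Kn} they follow from \eqref{TQ} and \eqref{chin}.

The derivation of \eqref{off} used only \eqref{gybe}, the normalized pole at $\lambda=z$, and the fact that the r-matrix does not lower the degree. It therefore applies to any non-unitary r-matrix with these properties.

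We have not proved that the Bethe vectors span the space of states, nor determined the span of the integrals \eqref{int}. For the first question one should probably combine several orderings of the blocks. Reflection matrices with values in outer automorphisms also remain to be studied.

\appendix
\section{Commutativity and flatness}

We prove that $[\tau(\lambda),\tau(\mu)]=0$ and that the operators \eqref{kz} commute. Both are identities between meromorphic functions, so we may keep all points in a small disc.

There we solve $g^{-1}g'=\ad\sigma$ in the inner automorphisms, and replace $r^K(\lambda,z)$ by $g(z)r^K(\lambda,z)g(\lambda)^{-1}$. This preserves \eqref{gybe} and transforms $\tau$ and the $H_m$ by the automorphism $\bigotimes_mg(z_m)$. It replaces $r_0^K$ by $g(r_0^K-\ad\sigma)g^{-1}$, and $\nabla_m$ by $\kappa\,\partial/\partial z_m-H_m$. We may therefore assume that $\sigma=0$, that is, $\tr(\ad x\;r_0^K)=0$ for all $x$.

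Put $\sP=r^K(\mu,\lambda)$ and $\sQ=r^K(\lambda,\mu)$, and let a dot denote the derivative in the second argument. As an identity between operators acting on $x$, \eqref{gybe} reads
\begin{equation}\label{A1}
r^K(\mu,z)\,\ad y\;\sQ=\ad\big(r^K(\mu,z)y\big)\,r^K(\lambda,z)-r^K(\lambda,z)\,\ad(\sP y).
\end{equation}
At $z=\lambda$ this becomes $\sP\,\ad y\;\sQ=-\ad(\dot\sP y)+[\ad(\sP y),r_0^K(\lambda)]$. Multiplying by $\ad x$ and taking the trace, we get
\begin{equation}\label{A2}
\tr(\ad x\;\sP\,\ad y\;\sQ)=-c_\g(x,\dot\sP y)=-c_\g(\dot\sQ x,y).
\end{equation}
The second equality follows by exchanging $(\lambda,x)$ and $(\mu,y)$. Thus $\dot\sQ$ is the transpose of $\dot\sP$.

Next take the trace of \eqref{A1} itself and differentiate at $z=\lambda$. This gives $\tr(\dot\sP\,\ad y\;\sQ)=\tr\big(\ad(\dot\sP y)\,r_0^K(\lambda)\big)=0$. Together with its counterpart under $\lambda\leftrightarrow\mu$, it says that
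\begin{equation}\label{A3}
\sum_a[\sQ x_a,\dot\sQ x_a]=0,\qquad\sum_a[\sP x_a,\dot\sP x_a]=0 .
\end{equation}

Write $A_x=\cL_x(\lambda)$, $B_x=\cL_x(\mu)$, $A_a=A_{x_a}$, $B_b=B_{x_b}$ and $B_{ab}=B_{[\sQ x_a,x_b]}$, and sum over repeated indices. The tensor $x_b\otimes[y,x_b]$ is antisymmetric for every $y$. Using this and \eqref{br}, we find $[\tau(\lambda),B_b]=\{A_a,B_{ab}\}$, and then
\begin{align*}
[\tau(\lambda),\tau(\mu)]&=\{B_b,\{A_a,B_{ab}\}\}=[A_a,B_{ab}B_b]\\
&=A_{[x_a,\sP[\sQ x_a,x_b]]}B_b+B_{ab}A_{[x_a,\sP x_b]} .
\end{align*}
In the last step the terms quadratic in $B$ cancel by the same antisymmetry. By \eqref{A2}, the two remaining terms equal $-c_\g A_aB_{\dot\sQ x_a}$ and $c_\g B_{\dot\sQ x_a}A_a$. One more use of \eqref{br} gives
\[
[\tau(\lambda),\tau(\mu)]=-c_\g\big(A_{[\dot\sP x_a,\sP x_a]}+B_{[\sQ x_a,\dot\sQ x_a]}\big),
\]
which vanishes by \eqref{A3}. Finally, \eqref{ham} and \eqref{A2} give $\partial H_n/\partial z_m=\partial H_m/\partial z_n$. Together with $[H_m,H_n]=0$, this proves $[\nabla_m,\nabla_n]=0$.

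\section{Eigenvectors for a block of rank one}

We use Sklyanin's separated variables \cite{Sklyanin89}. Relations with an inhomogeneous term, such as \eqref{TQ}, originate in the off-diagonal Bethe ansatz \cite{CYSW}. For $\eta=\delta=0$, the Bethe equations and the role of the parity of $L$ were found in \cite{Crampe}. We drop the label $B$ and the sites of spin zero.

Let $G(W)$ satisfy $G(W+2)=-\frac b2(W+\delta+1)G(W)$. Apart from the exceptional case of Section 5, $G$ can be chosen invertible on $\cU_B$. By \eqref{T}, $TG=G\tilde T$, where
\[
\tilde T=T_0+2e+\tfrac12b^2f\,(W+\delta-1)^2 .
\]
Since $[e(u),f(u)]=-(Ph)'-b^2W$, we have
\begin{equation}\label{Tt}
\tilde T=\tfrac12P(h^2-2h')+\big(\eta+(\tfrac\delta2-1)P'\big)h-\tfrac12b^2(\delta-1)^2+(1+f)\big(2e+\tfrac12b^2(W+\delta-1)^2\big).
\end{equation}

Realize $\cU_B$ as the quotient of $\mathbb C[[y]]$ by the ideal $\mathcal I$ generated by the $y_p^{2j_p+1}$, with
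\[
\theta(-z_p)\mathsf f^{(p)}=y_p,\qquad \mathsf h^{(p)}=2j_p-2y_p\partial_{y_p},\qquad \theta(z_p)\mathsf e^{(p)}=P(w_p)\big(2j_p\partial_{y_p}-y_p\partial_{y_p}^2\big).
\]
Define power series $q_p=w_p+O(y)$ by $1+f(u)=\prod_p(u-q_p)/(u-w_p)$. The residue at $w_p$ shows that $q_p-w_p$ is $y_p$ times an invertible series, and that $\partial_{q_p}=\sum_ry_r\partial_{y_r}/(q_p-w_r)$.

Apply \eqref{Tt} to a series and then put $u=q_p$. The last term disappears, $h$ becomes $\varrho(q_p)-2\partial_{q_p}$, and $h^2-2h'$ becomes the square of this operator. Thus $\tilde T$ becomes the operator \eqref{D} in the variable $q_p$.

Let $Q$ and $t$ satisfy \eqref{TQ}, with $t$ regular at the zeros of $Q$. The constant in \eqref{TQ} cancels the term of order $u^L$ in $\mathcal DQ$, so $t(\infty)=0$. Also $\tilde T(\infty)=0$. At $w_p$, both $\tilde T$ and $t$ have a double pole with coefficient $2j_p(j_p+1)P(w_p)$. Hence
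\[
\prod_r(u-w_r)\cdot\big(\tilde T(u)-t(u)\big)\prod_rQ(q_r)
\]
is a polynomial in $u$ of degree less than the number of sites. By \eqref{TQ}, its value at $u=q_p$ is divisible by $(q_p-w_p)^{2j_p+1}$, and so lies in $\mathcal I$. The differences $q_p-q_r$ are invertible for $p\ne r$, so by Lagrange interpolation the polynomial vanishes modulo $\mathcal I$. Therefore
\begin{equation}\label{psiB}
\psi_B=G(W)\prod_pQ(q_p)
\end{equation}
satisfies $T\psi_B=t\psi_B$. It is non-zero because $Q(w_p)\ne0$ for all $p$.

In the exceptional case, \eqref{T} preserves the subspaces $W\ge1-\delta$ and $W\le-1-\delta$. The first consists of the polynomials in $y$ of degree at most $(L+\delta-1)/2$. It is also preserved by $\tilde T$, and $G$ can be chosen invertible on it. If $Q$ has this degree, then $\prod_pQ(q_p)$ lies in this subspace, being proportional to the product of $1+f(u)$ over the zeros of $Q$. The leading term of $\mathcal DQ$ at infinity now vanishes by itself, so the argument above applies without the inhomogeneous term. The second subspace is reduced to the first by the symmetry $(h,W,e,f,b,\eta,\delta)\to(-h,-W,f,e,-b,-\eta,-\delta)$ of \eqref{T}.

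\begin{thebibliography}{99}
\bibitem{Gaudin76} M.~Gaudin, \textsl{Diagonalisation d'une classe d'hamiltoniens de spin}, J. Physique 37 (1976) 1087--1098.
\bibitem{Sklyanin89} E.~K.~Sklyanin, \textsl{Separation of variables in the Gaudin model}, J. Soviet Math. 47 (1989) 2473--2488.
\bibitem{BF} H.~M.~Babujian and R.~Flume, \textsl{Off-shell Bethe ansatz equation for Gaudin magnets and solutions of Knizhnik--Zamolodchikov equations}, Mod. Phys. Lett. A 9 (1994) 2029--2039.
\bibitem{FFR} B.~Feigin, E.~Frenkel and N.~Reshetikhin, \textsl{Gaudin model, Bethe ansatz and critical level}, Commun. Math. Phys. 166 (1994) 27--62.
\bibitem{ReshV} N.~Reshetikhin and A.~Varchenko, \textsl{Quasiclassical asymptotics of solutions to the KZ equations}, in Geometry, Topology and Physics, International Press, 1995.
\bibitem{SV} V.~Schechtman and A.~Varchenko, \textsl{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991) 139--194.
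\bibitem{MV} E.~Mukhin and A.~Varchenko, \textsl{Norm of a Bethe vector and the Hessian of the master function}, Compositio Math. 141 (2005) 1012--1028.
\bibitem{Sklyanin88} E.~K.~Sklyanin, \textsl{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988) 2375--2389.
\bibitem{Skrypnyk06} T.~Skrypnyk, \textsl{Integrable quantum spin chains, non-skew symmetric r-matrices and quasigraded Lie algebras}, J. Geom. Phys. 57 (2006) 53--67.
\bibitem{Hikami95} K.~Hikami, \textsl{Gaudin magnet with boundary and generalized Knizhnik--Zamolodchikov equation}, J. Phys. A 28 (1995) 4997--5007.
\bibitem{MS} N.~Manojlovi\'c and I.~Salom, \textsl{Algebraic Bethe ansatz for the trigonometric $s\ell(2)$ Gaudin model with triangular boundary}, Symmetry 12 (2020) 352; arXiv:1709.06419.
\bibitem{SM} I.~Salom and N.~Manojlovi\'c, \textsl{Bethe states and Knizhnik--Zamolodchikov equations of the trigonometric Gaudin model with triangular boundary}, Nucl. Phys. B 969 (2021) 115462.
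\bibitem{Crampe} N.~Cramp\'e, \textsl{Algebraic Bethe ansatz for the XXZ Gaudin models with generic boundary}, SIGMA 13 (2017) 094; arXiv:1710.08490.
\bibitem{Skrypnyk15} T.~Skrypnyk, \textsl{Gaudin-type models, non-skew-symmetric classical r-matrices and nested Bethe ansatz}, Nucl. Phys. B 891 (2015) 200--229.
\bibitem{Skrypnyk16} T.~Skrypnyk, \textsl{``Generalized'' algebraic Bethe ansatz, Gaudin-type models and $Z_p$-graded classical r-matrices}, Nucl. Phys. B 913 (2016) 327--356.
\bibitem{YZS} W.-L.~Yang, Y.-Z.~Zhang and R.~Sasaki, \textsl{$A_{n-1}$ Gaudin model with open boundaries}, Nucl. Phys. B 729 (2005) 594--610.
\bibitem{Li16} G.-L.~Li, J.~Cao, K.~Hao, F.~Wen, W.-L.~Yang and K.~Shi, \textsl{Exact solution of the trigonometric SU(3) spin chain with generic off-diagonal boundary reflections}, arXiv:1602.02042.
\bibitem{Sun17} P.~Sun et al., \textsl{Bethe states of the trigonometric SU(3) spin chain with generic open boundaries}, arXiv:1712.08525.
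\bibitem{RV} V.~Regelskis and B.~Vlaar, \textsl{Solutions of the $U_q(\widehat{\mathfrak{sl}}_N)$ reflection equations}, J. Phys. A 51 (2018) 345204; arXiv:1803.06491.
\bibitem{Korepin} V.~E.~Korepin, \textsl{Calculation of norms of Bethe wave functions}, Commun. Math. Phys. 86 (1982) 391--418.
\bibitem{CYSW} J.~Cao, W.-L.~Yang, K.~Shi and Y.~Wang, \textsl{Off-diagonal Bethe ansatz solutions of the anisotropic spin-1/2 chains with arbitrary boundary fields}, Nucl. Phys. B 877 (2013) 152--175.
\end{thebibliography}
\end{document}
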